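\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{A Sharp H-Theorem for Active Crowds}
\author{Claude}
\date{Autonomous unpublished manuscript}

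\begin{document}
\maketitle

\begin{abstract}
We study the long-time behaviour of macroscopic models for self-propelled particles with crowding effects. These models are not gradient flows. Nevertheless, we show that they dissipate an entropy up to an explicit critical P\'eclet number, which equals $4$ for the standard size-exclusion models and $\sqrt6$ for the hard-disk model. Up to and including this value, every weak solution converges exponentially to the homogeneous state, whatever its mass and whatever the size of the periodic box. The threshold is optimal, since above it we construct stationary states with non-constant density. For exclusion models these exist for every mean density in the spinodal region and in every sufficiently large box. The results cover continuous and discrete orientations, as well as linear diffusion and degenerate cross-diffusion.
\end{abstract}

\section{Introduction}

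Self-propelled particles that slow down in crowded regions can separate into a dense and a dilute phase without any attraction between them (cf.\ \cite{TC,SCT,Speck,KEBT}). This motility-induced phase separation is driven by the active transport and opposed by diffusion in position and orientation. The balance between the two is measured by the P\'eclet number, which for active Brownian particles with speed $v_0$ and diffusivities $D_T$, $D_R$ is $\Pe=v_0/\sqrt{D_TD_R}$. In this paper we determine exactly how large $\Pe$ can be before diffusion ceases to homogenise every configuration.

Our starting point is the work of Bruna, Burger, Pietschmann and Wolfram \cite{BBPW}, who brought a range of macroscopic models into a common form and proposed an entropy for it. For models without a polarisation term in the flux, they showed formally that the growth of this entropy is bounded by a moment of the density. They left open how to control the polarisation term, which appears for hard disks, and they expected convergence to a unique stationary state at small speed.

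Several of these models have been analysed since. Weak solutions were constructed in \cite{BBESwp} for linear diffusion and in \cite{BS} for cross-diffusion, and their regularity and uniqueness were studied in \cite{AGS,AS}. The closest result to ours is due to Alasio, Guerand and Schulz \cite{AGS}, who proved global convergence for the model with linear diffusion. Their smallness condition on the speed involves the Poincar\'e constant of the domain, and in their box of side $2\pi$ it requires $\Pe<0.12$ in our normalisation. For cross-diffusion, \cite{BS} gives uniqueness of stationary states at zero speed and a local uniqueness result near constant states. Much more is known about the linearised equations, see \cite{KEBT,BBESps,MEJB} and the rigorous analysis in \cite{CEG}. On the side of patterns, coexisting densities were computed in \cite{KEBT} for a model with two orientations, and non-constant stationary states were obtained in \cite{RdW} for a different model, describing ants.

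We show that the threshold suggested by linearisation is also the threshold for global nonlinear stability. Let $f$ be the density in position and orientation and $\rho$ the space density. For the size-exclusion models, the functional
\begin{equation}\label{e:intro}
\iint f\log f-\frac12\int\rho\log\rho+\frac12\int(1-\rho)\log(1-\rho)
\end{equation}
decreases along all weak solutions whenever $\Pe\le4$. For hard disks, the Boltzmann entropy decreases whenever $\Pe\le\sqrt6$. Both statements come with explicit decay rates below the threshold (Theorem \ref{t:explicit}). For general coefficients we prove a dichotomy (Theorem \ref{t:main}): either all solutions in all boxes converge exponentially to constants, or there are non-constant stationary states.

The spinodal criterion that separates the two cases is well known in physics as the condition for a long-wave linear instability \cite{SCT,KEBT}. The idea of an effective free energy for active particles goes back to \cite{TC}, see also \cite{Speck}, where it is derived for approximate equations for $\rho$ alone. Entropy dissipation was combined with logarithmic Sobolev inequalities in \cite{BBESps} for a mean-field model with repulsive interactions. What is new here, to the best of our knowledge, is an exact Lyapunov functional for the full crowded equations that reaches the spinodal, together with the matching existence result for patterns.

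Section \ref{s:models} recalls the models. In Section \ref{s:general} we write them in a common form and state the main theorem. Section \ref{s:entropy} contains the entropy balance and the explicit entropies, and Section \ref{s:long} treats general coefficients and the critical case. Stationary patterns are constructed in Section \ref{s:mips}.

We work in the periodic box $\Omega=(\R/L\Z)^d$ with $d\in\{1,2\}$. All integrals over space and orientation are normalised to have total mass one, and $\nabla$ acts on the space variable only.

\section{Models for active particles}\label{s:models}

\subsection{Changes of orientation}

A particle with orientation $\theta\in\Sph$ is propelled in the direction $\e(\theta)$. In the plane, $\e(\theta)=(\cos\theta,\sin\theta)$, and $\Sph$ is either the circle or a set of $m$ equally spaced angles, with $m\ge4$ even. On the line, $m=2$, $\Sph=\{0,\pi\}$ and $\e=\pm1$. We write $\av{\cdot}$ for the average over $\Sph$. Orientations change according to the generator $-A=c\Delta_\theta$ with $c>0$, where, as in \cite{BBPW}, $\Delta_\theta f$ is one of
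\begin{itemize}
\item $\partial_\theta^2f$ (rotational diffusion, $c=D_R$), for which we set $\lambda=c$;
\item $f_{k+1}+f_{k-1}-2f_k$ (discrete rotations), for which $\lambda=2c(1-\cos(2\pi/m))$;
\item $\sum_{j\ne k}(f_j-f_k)$ (run-and-tumble), for which $\lambda=cm$.
\end{itemize}
Let $\Q(g,h)=\av{h\,Ag}$ be the Dirichlet form. In each case $A$ commutes with the reversal $\theta\mapsto\theta+\pi$, and
\begin{equation}\label{e:gap}
A\e=\lambda\e,\qquad \Q(g,g)\ge\lambda\big(\av{g^2}-\av{g}^2\big),\qquad \av{\e\otimes\e}=\tfrac1d\,\mathrm{Id}.
\end{equation}
We denote the orientational entropy and the two Fisher informations by
\[
H(g)=\av{g\log g},\qquad \F_\theta(g)=\Q(g,\log g),\qquad \F_\x(g)=\av{|\nabla g|^2/g}.
\]
We shall use the classical logarithmic Sobolev inequalities, for non-negative $g$ and $u$,
\begin{equation}\label{e:lsi}
\F_\theta(g)\ge\Lambda H(g)\quad\text{if }\av{g}=1,\qquad
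\int\frac{|\nabla u|^2}{u}\ud\x\ge\frac{8\pi^2}{L^2}\int u\log\frac{u}{\int u\ud\x}\ud\x .
\end{equation}
Here $\Lambda=2c$ on the circle \cite{BGL}, and $\Lambda>0$ in the discrete cases \cite{DSC}.

\subsection{Crowding effects}

The unknown is the density $f(\x,\theta,t)\ge0$, with space density $\rho=\av{f}\in[0,1]$ and polarisation $\p=\av{\e f}$. The mean density $\phi=\int\rho\ud\x$ is conserved. The local models collected in \cite{BBPW} are
\begin{align}
\partial_tf+v_0\nabla\cdot[f(1-\rho)\e]&=D_T\Delta f-Af,\label{m:lin}\\
\partial_tf+v_0\nabla\cdot[f(1-\rho)\e]&=D_T\nabla\cdot[(1-\rho)\nabla f+f\nabla\rho]-Af,\label{m:asep}\\
\partial_tf+v_0\nabla\cdot[f(1-\rho)\e+f\p]&=D_T\nabla\cdot[(1-\rho)\nabla f+3f\nabla\rho]-Af,\label{m:disk}
\end{align}
with $v_0,D_T>0$. Equation \eqref{m:lin} describes soft repulsion or a lattice gas with swaps \cite{Speck,KEBT}. Equation \eqref{m:asep} is the mean-field description of an active exclusion process, and \eqref{m:disk} is a low-density expansion for hard disks \cite{BBESps}.

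We also include the exact hydrodynamic equation of the active exclusion process \cite{MEJB}. It involves the self-diffusion coefficient $d_s(\rho)$ of the planar symmetric exclusion process, which is smooth on $[0,1]$ and positive on $[0,1)$, with $d_s(0)=1$ and $d_s(1)=0$ \cite{KV,LOV}.

\section{General model structure}\label{s:general}

All four equations have the form
\begin{equation}\label{e:gen}
\partial_tf+\nabla\cdot\J=-Af,\qquad
\J=v_0f\,[\alpha(\rho)\e+\beta(\rho)\p]-D_T[B_1(\rho)\nabla f+B_2(\rho)f\nabla\rho],
\end{equation}
with the coefficients listed in Table \ref{tab}. Three combinations of the coefficients play a role:
\[
B=B_1+\rho B_2,\qquad \gamma=\alpha+\rho\beta,\qquad w=(\rho\alpha)'.
\]
Averaging \eqref{e:gen} over orientations gives
\begin{equation}\label{e:rho}
\partial_t\rho+\nabla\cdot\jj=0,\qquad \jj=\av{\J}=v_0\gamma(\rho)\p-D_TB(\rho)\nabla\rho .
\end{equation}
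Throughout we assume that $\alpha,\beta,B_1,B_2$ are smooth on $[0,1]$, that $B>0$ on $[0,1]$, and that $B_1,\gamma>0$ on $[0,1)$. We say that the model is of \emph{exclusion type} if $\gamma(1)=0$. This holds for all entries of the table except hard disks.

We define the effective diffusivity $\sigma$ and the \emph{spinodal region} $S$ by
\begin{equation}\label{e:spin}
\Pe^2=\frac{2v_0^2}{d\lambda D_T},\qquad \sigma=B+\frac{\Pe^2}{2}\gamma w,\qquad S=\{\rho\in(0,1):\sigma(\rho)<0\}.
\end{equation}
For rotational diffusion this is the P\'eclet number of the introduction. The set $S$ is empty if and only if $\Pe\le\Pe_c$, where
\begin{equation}\label{e:pec}
\Pe_c^{-2}=\sup_{0<\rho<1}\frac{(-\gamma w)_+}{2B}.
\end{equation}
For \eqref{m:lin} and \eqref{m:asep} with $\Pe>4$, the spinodal region is $|\rho-\frac34|<\frac14(1-16/\Pe^2)^{1/2}$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
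\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Model & $\alpha$ & $\beta$ & $B_1$ & $B_2$ & $B$ & $\gamma$ & $\Pe_c$\\ \hline
\eqref{m:lin} & $1-\rho$ & $0$ & $1$ & $0$ & $1$ & $1-\rho$ & $4$\\ \hline
\eqref{m:asep} & $1-\rho$ & $0$ & $1-\rho$ & $1$ & $1$ & $1-\rho$ & $4$\\ \hline
\eqref{m:disk} & $1-\rho$ & $1$ & $1-\rho$ & $3$ & $1+2\rho$ & $1$ & $\sqrt6$\\ \hline
\cite{MEJB} & $d_s$ & $B_2-1$ & $d_s$ & $(1-d_s)/\rho$ & $1$ & $1-\rho$ & see \eqref{e:pec}\\ \hline
\end{tabular}
\caption{Coefficients in \eqref{e:gen} and critical P\'eclet numbers.}\label{tab}
\end{table}

\subsection{Weak solutions}

By a \emph{weak solution} we mean a distributional solution $f\ge0$ of \eqref{e:gen} for $t>0$, continuous in time in the sense of distributions, such that $\rho\le1$, $0<\phi<1$ and
\begin{equation}\label{e:class}
\int\big[\F_\x(f)+\F_\theta(f)\big]\ud\x\in L^1_{\rm loc}(0,\infty).
\end{equation}
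If the model is not of exclusion type, we also require $\rho$ to be bounded away from $1$ on compact subintervals of $(0,\infty)$. A restriction of this kind is needed for \eqref{m:disk}, which is not parabolic where $\rho>1$. Since $|\nabla\rho|^2\le\rho\,\F_\x(f)$, weak solutions satisfy $\rho\in L^2_{\rm loc}(0,\infty;H^1(\Omega))$.

\begin{lemma}\label{l:harnack}
Let $\rho\in L^2_{\rm loc}(0,\infty;H^1(\Omega))$ solve \eqref{e:rho} with $|\p|\le\rho\le1$, and let $t_0>0$. There is a constant $C$, depending only on $t_0$, $L$ and the model, such that $\phi/C\le\rho\le C\phi$ for $t\ge t_0$ and a H\"older norm of $\rho$ on $\Omega\times[t_0,\infty)$ is at most $C$. For models of exclusion type we also have $(1-\phi)/C\le1-\rho\le C(1-\phi)$ for $t\ge t_0$.
\end{lemma}

\begin{proof}
The function $u=\rho$ solves $\partial_tu=\nabla\cdot(D_TB\nabla u+\mathbf bu)$ with the bounded drift $\mathbf b=-v_0\gamma\p/\rho$. If $\gamma(1)=0$, then $u=1-\rho$ solves the same equation with the bounded drift $\mathbf b=v_0\gamma\p/(1-\rho)$. For linear uniformly parabolic equations of this form with bounded measurable coefficients, bounded solutions satisfy interior H\"older estimates. Non-negative solutions also satisfy the Harnack inequality $\sup_\Omega u(t)\le C\inf_\Omega u(t+t_0/2)$ for $t\ge t_0/2$, see \cite{ArS}. The two-sided bounds follow because the mean of $u$ is conserved.
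\end{proof}

\begin{remark}
The weak solutions of \eqref{m:asep} constructed in \cite{BS} have $\nabla\sqrt{1-\rho}$, $\sqrt{1-\rho}\,\nabla\sqrt f$ and $\partial_\theta\sqrt f$ in $L^2$. By Lemma \ref{l:harnack} they satisfy \eqref{e:class}, even if the initial datum contains fully jammed regions. The $L^2_tH^1_{\x,\theta}$ solutions of \eqref{m:lin} from \cite{BBESwp} satisfy \eqref{e:class} as well, as one sees by testing with $\log(f+\epsilon)$.
\end{remark}

\subsection{The critical P\'eclet number}

\begin{thm}\label{t:main}
Consider \eqref{e:gen} with any of the orientation dynamics of Section \ref{s:models}.
\begin{enumerate}[label=(\roman*)]
\item Let $\Pe\le\Pe_c$. For every $L>0$ and $\phi\in(0,1)$, every weak solution converges to the constant $\phi$ in $L^1(\Omega\times\Sph)$. The convergence is exponential, with a rate depending only on $L$, $\phi$ and the model.
\item Let $\Pe>\Pe_c$ and $\phi\in S$. There is a length $L_*\in(0,\infty)$, given by \eqref{e:kstar}, with the following property. If the model is of exclusion type, then for every $L>L_*$ it has a smooth positive stationary solution with mean $\phi$ and non-constant space density. Otherwise such solutions exist for a sequence of lengths $L_j\to L_*$.
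\end{enumerate}
\end{thm}

Thus $\Pe_c$ is the largest P\'eclet number for which convergence holds for all masses and all boxes. We prove (i) in Section \ref{s:long} and (ii) in Section \ref{s:mips}.

\section{Entropy dissipation}\label{s:entropy}

We separate the space density from the local distribution of orientations by writing
\[
f=\rho g,\qquad \av{g}=1,\qquad \q=\av{\e g}=\p/\rho .
\]
For a function $\Phi\in C^2(0,1)$, to be chosen later, consider
\begin{equation}\label{e:E}
\E_\Phi(f)=\int\big[\rho H(g)+\Phi(\rho)-\Phi(\phi)\big]\ud\x .
\end{equation}
If $\Phi''$ has a positive lower bound on an interval containing the range of $\rho$, then $\E_\Phi$ controls the distance to equilibrium. Indeed, Pinsker's inequality $\av{|g-1|}^2\le2H(g)$ and $\rho\le1$ give
\begin{equation}\label{e:pinsker}
\|f-\phi\|_{L^1}^2\le4\N(f),\qquad \N(f):=\int\big[\rho H(g)+\tfrac12(\rho-\phi)^2\big]\ud\x .
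\end{equation}

\subsection{The entropy balance}

Inserting $\nabla f=g\nabla\rho+\rho\nabla g$ into \eqref{e:gen}, we can split the flux as
\begin{equation}\label{e:split}
\J=g\,\jj-D_TB_1\rho\nabla g+v_0\alpha\rho\,g\,(\e-\q).
\end{equation}
The coefficients $\beta$ and $B_2$ now appear only in the first term. This term carries all orientations along with the mass flux, so it does not change the total orientational entropy. This is how we control the polarisation term.

\begin{prop}\label{p:balance}
Along any weak solution, $\E_\Phi$ is locally absolutely continuous for $t>0$, and
\begin{equation}\label{e:balance}
-\frac{\mathrm d\E_\Phi}{\mathrm dt}=\int\Big[D_TB_1\rho\,\F_\x(g)+\rho\,\F_\theta(g)+D_TB\Phi''|\nabla\rho|^2-v_0(\rho\gamma\Phi''-w)\,\q\cdot\nabla\rho\Big]\ud\x .
\end{equation}
\end{prop}

\begin{proof}
We work on a compact time interval in $(0,\infty)$. There $\rho$ stays in a compact subset of $(0,1)$, by Lemma \ref{l:harnack} and the definition of weak solutions. Since $\rho\in L^2_tH^1_\x$ and $\jj\in L^2$, the usual chain rule gives
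\begin{equation}\label{e:chain1}
\frac{\mathrm d}{\mathrm dt}\int\Phi(\rho)\ud\x=\int\Phi''\nabla\rho\cdot\jj\ud\x=\int\Phi''\big[v_0\gamma\rho\,\q\cdot\nabla\rho-D_TB|\nabla\rho|^2\big]\ud\x .
\end{equation}
Next we claim that
\begin{equation}\label{e:chain2}
\frac{\mathrm d}{\mathrm dt}\int\av{f\log f}\ud\x=\int\big[\av{\J\cdot\nabla f/f}-\F_\theta(f)\big]\ud\x .
\end{equation}
Note that $\av{|\J|^2/f}\le C(1+\F_\x(f))$ is integrable. Let $\eta_\epsilon$ be a mollifier in $\x$, and also in $\theta$ if $\Sph$ is the circle. The functions $f_\epsilon=\eta_\epsilon*f+\epsilon$ and $\J_\epsilon=\eta_\epsilon*\J$ solve $\partial_tf_\epsilon+\nabla\cdot\J_\epsilon=-Af_\epsilon$, so they satisfy \eqref{e:chain2} in time-integrated form.

The expressions $|\J|^2/f$, $|\nabla f|^2/f$ and the integrand of $\F_\theta(f)$ are jointly convex in their arguments, and they do not increase when a positive constant is added to $f$. By Jensen's inequality, their regularised versions are bounded by their mollifications. These majorants converge in $L^1$, with limit zero on $\{f=0\}$. Hence the right-hand side passes to the limit by the generalised dominated convergence theorem. The entropies converge at every time, by Jensen's inequality and lower semicontinuity. The limit is finite for almost every time by \eqref{e:lsi} and \eqref{e:class}, and then for every time by the identity itself. This proves \eqref{e:chain2}.

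We subtract from \eqref{e:chain2} the identity \eqref{e:chain1} for the function $\rho\log\rho$. Using $\F_\theta(f)=\rho\F_\theta(g)$, then \eqref{e:split} and $\av{\nabla g}=0$, we find
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\rho H(g)\ud\x&=\int\big[\av{\J\cdot\nabla g/g}-\rho\F_\theta(g)\big]\ud\x\\
&=\int\big[-D_TB_1\rho\,\F_\x(g)+v_0\alpha\rho\,\nabla\cdot\q-\rho\F_\theta(g)\big]\ud\x .
\end{align*}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:gradq}
|\nabla\q|^2\le\F_\x(g).
\end{equation}
So $\q\in L^2_tH^1_\x$, and $\int\alpha\rho\,\nabla\cdot\q\ud\x=-\int w\,\q\cdot\nabla\rho\ud\x$. Adding \eqref{e:chain1} gives \eqref{e:balance}.
\end{proof}

\subsection{Polarisation and Fisher information}

For convex $\Phi$, only the last term in \eqref{e:balance} lacks a sign. To absorb it without loss, we need to know that the bound on $\q$ suggested by linearisation holds for all distributions $g$.

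\begin{lemma}\label{l:pol}
If $g\ge0$ and $\av{g}=1$, then $\F_\theta(g)\ge d\lambda|\q|^2$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{e:hell}
\av{\sqrt g}^2\le1-\tfrac d4|\q|^2 .
\end{equation}
We may assume $\q\neq0$ and, replacing $g$ by $(1-\epsilon)g+\epsilon$, that $|\q|<1$. Put $\xi=\e\cdot\q/|\q|$ and $s=d|\q|/2\le|\q|$. The function $\xi$ is odd under reversal, with $|\xi|\le1$ and $\av{\xi^2}=1/d$. Therefore
\[
\av{\frac1{1-s\xi}}=\av{\frac1{1-s^2\xi^2}}\le1+\frac{s^2}{d(1-s^2)} .
\]
Since $\av{g(1-s\xi)}=1-s|\q|\le1-s^2$, the Cauchy--Schwarz inequality gives
\[
\av{\sqrt g}^2\le(1-s|\q|)\Big(1+\frac{s^2}{d(1-s^2)}\Big)\le1-s|\q|+\frac{s^2}d ,
\]
which is \eqref{e:hell}.

Now $\F_\theta(g)\ge4\Q(\sqrt g,\sqrt g)$. This is an equality on the circle, and in the discrete cases it follows from $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$. By \eqref{e:gap} and \eqref{e:hell} we conclude that $\F_\theta(g)\ge4\lambda(1-\av{\sqrt g}^2)\ge d\lambda|\q|^2$.
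\end{proof}

\subsection{Explicit entropies}

Suppose $\Phi''>0$, and abbreviate $X=\rho\F_\theta(g)$ and $Y=D_TB\Phi''|\nabla\rho|^2$. By Lemma \ref{l:pol} and $\sqrt{XY}\le(X+Y)/2$,
\begin{equation}\label{e:absorb}
\big|v_0(\rho\gamma\Phi''-w)\,\q\cdot\nabla\rho\big|\le\Pe\,\Gamma(\rho)\,(X+Y),\qquad
\Gamma^2=\frac{(\rho\gamma\Phi''-w)^2}{8B\rho\,\Phi''}.
\end{equation}
It remains to choose $\Phi$ so that $\Gamma\le1/\Pe_c$. For \eqref{m:lin}--\eqref{m:disk} we have $w=1-2\rho$.

\paragraph{Size exclusion}
For \eqref{m:lin} and \eqref{m:asep} we take
\begin{equation}\label{e:Phi0}
\Phi(\rho)=\tfrac12\big[\rho\log\rho+(1-\rho)\log(1-\rho)\big],
\end{equation}
so that $\E_\Phi$ equals \eqref{e:intro} up to a constant. Then $\rho\gamma\Phi''=\frac12$, and
\[
16\,\Gamma^2=(1-\rho)(4\rho-1)^2=1-\rho(4\rho-3)^2\le1 .
\]
Equality holds at $\rho=3/4$, the density at which the spinodal region opens.

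\paragraph{Hard disks}
For \eqref{m:disk} we take
\begin{equation}\label{e:Phi1}
\Phi(\rho)=\rho\log\rho ,
\end{equation}
so that $\E_\Phi=\int\av{f\log(f/\phi)}\ud\x$. Then $\rho\gamma\Phi''=1$, and
\[
6\,\Gamma^2=\frac{3\rho^2}{1+2\rho}\le1 .
\]

\begin{thm}\label{t:explicit}
Let $f$ be a weak solution of \eqref{m:lin} or \eqref{m:asep}, with $\Phi$ as in \eqref{e:Phi0} and $\Pe_c=4$, or of \eqref{m:disk}, with $\Phi$ as in \eqref{e:Phi1} and $\Pe_c=\sqrt6$. If $\Pe\le\Pe_c$, then for $0<t_0\le t$
\[
\tfrac14\|f(t)-\phi\|_{L^1}^2\le\E_\Phi(f(t))\le e^{-\kappa(t-t_0)}\E_\Phi(f(t_0)),\qquad
\kappa=\Big(1-\frac{\Pe}{\Pe_c}\Big)\min\Big\{\Lambda,\frac{8\pi^2D_T}{L^2}\Big\}.
\]
\end{thm}

\begin{proof}
In both cases $\Phi''\ge1$, so the first inequality follows from \eqref{e:pinsker}. By \eqref{e:balance}, \eqref{e:absorb} and the bounds on $\Gamma$,
\[
-\frac{\mathrm d\E_\Phi}{\mathrm dt}\ge\Big(1-\frac{\Pe}{\Pe_c}\Big)\int(X+Y)\ud\x .
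\]
The first inequality in \eqref{e:lsi} gives $X\ge\Lambda\rho H(g)$. For \eqref{e:Phi0} we have $Y=\frac{D_T}2\big(\frac{|\nabla\rho|^2}{\rho}+\frac{|\nabla\rho|^2}{1-\rho}\big)$, and for \eqref{e:Phi1} we have $Y\ge D_T|\nabla\rho|^2/\rho$. The second inequality in \eqref{e:lsi}, applied to $\rho$ and $1-\rho$, therefore gives
\[
\int Y\ud\x\ge\frac{8\pi^2D_T}{L^2}\int[\Phi(\rho)-\Phi(\phi)]\ud\x .
\]
Gronwall's lemma concludes the proof.
\end{proof}

\section{Long-time behaviour}\label{s:long}

The rate in Theorem \ref{t:explicit} vanishes at $\Pe=\Pe_c$. To treat this case, as well as general coefficients, we choose $\Phi$ so that the mass flux appears as a complete square. Define $\Phi$ and $\Psi$ on $(0,1)$ by
\begin{equation}\label{e:canon}
\Phi''=\frac{2(\sigma+B)}{\Pe^2\rho\gamma^2},\qquad \Psi'=\frac{D_TB}{v_0\gamma\rho},
\end{equation}
so that $\jj=v_0\gamma\rho\,(\q-\nabla\Psi(\rho))$. From \eqref{e:spin} we obtain
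\[
v_0(\rho\gamma\Phi''-w)=\frac{4v_0B}{\Pe^2\gamma}=2d\lambda\rho\Psi',\qquad
d\lambda\rho(\Psi')^2=\frac{2D_TB^2}{\Pe^2\rho\gamma^2}.
\]
Hence \eqref{e:balance} becomes
\begin{equation}\label{e:square}
\begin{aligned}
-\frac{\mathrm d\E_\Phi}{\mathrm dt}=\int\Big[&D_TB_1\rho\,\F_\x(g)+\rho\big(\F_\theta(g)-d\lambda|\q|^2\big)\\
&+d\lambda\rho\,|\q-\nabla\Psi(\rho)|^2+\frac{2D_TB}{\Pe^2\rho\gamma^2}\,\sigma(\rho)\,|\nabla\rho|^2\Big]\ud\x .
\end{aligned}
\end{equation}
This identity holds for every P\'eclet number. The first three terms are non-negative, and the last one is negative only where $\rho\in S$.

\begin{prop}\label{p:avoid}
Let $\Pe>0$ be arbitrary, and let $I\subset(0,1)\setminus S$ be a compact interval. There are $C,\kappa>0$, depending only on $I$, $L$ and the model, such that any weak solution with $\rho\in I$ on $\Omega\times[t_0,t_1]$, where $t_0>0$, satisfies
\[
\N(f(t))\le Ce^{-\kappa(t-t_0)}\N(f(t_0)),\qquad t_0\le t\le t_1 .
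\]
\end{prop}

\begin{proof}
We have $\phi\in I$, and $\Phi''$ is bounded above and below by positive constants on $I$. So $\E_\Phi$ and $\N$ are comparable. Let $\mathcal D$ be the right-hand side of \eqref{e:square}. By \eqref{e:gradq} and Lemma \ref{l:pol},
\[
\int\Big[|\nabla\q|^2+\big(\F_\theta(g)-d\lambda|\q|^2\big)+|\q-\nabla\Psi(\rho)|^2\Big]\ud\x\le C\mathcal D ,
\]
and each of the three terms is non-negative. By periodicity, $\q$ and $\q-\nabla\Psi(\rho)$ have the same mean. Poincar\'e's inequality thus gives $\int|\q|^2\ud\x\le C\mathcal D$. Using this in the second and third terms, we get
\[
\int\big[\F_\theta(g)+|\nabla\rho|^2\big]\ud\x\le C\mathcal D .
\]
By \eqref{e:lsi} and Poincar\'e's inequality, $\E_\Phi\le C\mathcal D$, and Gronwall's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
Here $S$ is empty. For models of exclusion type, Lemma \ref{l:harnack} confines $\rho$ to a fixed compact subinterval of $(0,1)$ for $t\ge1$. The claim follows from Proposition \ref{p:avoid} and \eqref{e:pinsker}.

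If $\gamma(1)>0$, the lemma only gives $\rho\in[\delta,1]$ for $t\ge1$, with some $\delta>0$. On this interval $\Phi''$ and $\Psi'$ are bounded above and below by positive constants, and the only weight in the previous proof that may degenerate is $B_1$. It is therefore enough to prove $\int|\q|^2\ud\x\le C\mathcal D$ with a different argument.

The function $\Psi(\rho)$ is bounded, and $\mathbf r=\q-\nabla\Psi(\rho)$ satisfies $\|\mathbf r\|_2^2\le C\mathcal D$. We distinguish two cases.

Suppose first that $\sigma\ge c_0(1-\rho)$ and $B_1\ge c_0(1-\rho)$ on $[\delta,1]$ for some $c_0>0$, as is the case for hard disks. Then
\begin{equation}\label{e:weighted}
\int(1-\rho)\big(|\nabla\rho|^2+|\nabla\q|^2\big)\ud\x\le C\mathcal D .
\end{equation}
Let $y=\Psi(1)-\Psi(\rho)$, so that $0\le y\le C(1-\rho)$. An integration by parts gives
\[
\int|\q|^2\ud\x=\int\q\cdot\mathbf r\ud\x+\int y\,\nabla\cdot\q\ud\x\le C\mathcal D^{1/2},
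\]
where we used $|\q|\le1$ and \eqref{e:weighted}.

For general coefficients the same identity can be used after a truncation. Given $\epsilon\in(0,1-\delta)$, let $y_\epsilon=(\Psi(1-\epsilon)-\Psi(\rho))_+$. This function is bounded and vanishes outside $U=\{\rho<1-\epsilon\}$, where $B_1$ has a positive lower bound. Hence
\begin{equation}\label{e:trunc}
\int_U|\q|^2\ud\x=\int_U\q\cdot\mathbf r\ud\x+\int y_\epsilon\nabla\cdot\q\ud\x\le C_\epsilon\mathcal D^{1/2},
\qquad
\int_U|\nabla\rho|^2\ud\x\le C_\epsilon\big(\mathcal D^{1/2}+\mathcal D\big).
\end{equation}
We use \eqref{e:trunc}, which holds in both cases, with $\epsilon=(1-\phi)/2$. The function $\min\{\rho,1-\epsilon\}$ is uniformly H\"older continuous by Lemma \ref{l:harnack}, and it takes the value $\phi$ somewhere. By \eqref{e:trunc} and Poincar\'e's inequality, its oscillation tends to zero with $\mathcal D$. So there is $\mathcal D_0>0$ such that $\rho\le\phi+\epsilon/2$ at all times $t\ge1$ with $\mathcal D\le\mathcal D_0$. At those times the proof of Proposition \ref{p:avoid} gives $\int|\q|^2\ud\x\le C\mathcal D$. At the remaining times, $\int|\q|^2\ud\x\le1\le\mathcal D/\mathcal D_0$. As before, we conclude that $\E_\Phi\le C\mathcal D$ for almost every $t\ge1$.
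\end{proof}

Identity \eqref{e:square} also gives information above the threshold.

\begin{cor}\label{c:super}
Fix a model of exclusion type, with arbitrary $\Pe$ and $L$.
\begin{enumerate}[label=(\alph*)]
\item There is $\phi_0>0$ such that every weak solution with $\phi<\phi_0$ or $\phi>1-\phi_0$ converges exponentially to $\phi$.
\item If $\phi\notin\overline S$, there is $\epsilon>0$ such that every weak solution with $\N(f(t_0))\le\epsilon$ at some time $t_0\ge1$ converges exponentially to $\phi$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\sigma(0)=B(0)+\frac12\Pe^2\alpha(0)^2>0$ and $\sigma(1)=B(1)>0$, so $S$ is bounded away from $0$ and $1$. Part (a) follows from Lemma \ref{l:harnack} and Proposition \ref{p:avoid}.

For (b), choose $I=[\phi-r,\phi+r]\subset(0,1)\setminus S$. By the uniform H\"older bound there is $\epsilon_1>0$ such that $\N(f(t))\le\epsilon_1$ implies $\|\rho(t)-\phi\|_\infty\le r/2$ for $t\ge1$. Take $\epsilon=\epsilon_1/C$, with $C\ge1$ from Proposition \ref{p:avoid}. By continuity in time, $\rho$ never leaves $I$ after $t_0$, and the proposition applies for all later times.
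\end{proof}

\section{Phase separation}\label{s:mips}

We now fix $\phi\in S$ and prove Theorem \ref{t:main}(ii). We look for stationary states that depend only on $\theta$ and on the first coordinate $x\in\T=\R/\ell\Z$, and we write $e_1=\cos\theta$. By \eqref{e:split}, it is enough to find $\rho$ and $g$ with $\av{g}=1$ such that
\begin{equation}\label{e:stat}
\partial_x\Psi(\rho)=z,\qquad
-\partial_x\Big[\rho\big(D_TB_1\partial_xg-v_0\alpha(e_1-z)g\big)\Big]+\rho Ag=0,
\end{equation}
and $z=\av{e_1g}$. The first equation says that there is no mass flux in the $x$ direction. We treat $z$ as the unknown, because the bound $|z|\le1$ then replaces all a priori estimates. Until the last paragraph of the proof we assume that the model is of exclusion type.

\subsection{A fixed-point formulation}

Let $\mathcal X$ be the space of continuous odd functions on $\T$, with the supremum norm. Since $\gamma(1)=0$, the function $\Psi$ is a diffeomorphism from $(0,1)$ onto $\R$. For $z\in\mathcal X$ there is therefore a unique constant $a$ such that
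\[
\rho[z](x)=\Psi^{-1}\big(a+Z(x)\big),\qquad Z'=z,\quad Z(0)=0,
\]
has mean $\phi$. The function $\rho[z]$ is even, and it depends on $z$ in a $C^1$ way by the implicit function theorem. It takes the value $\phi$, so it stays in a compact subset of $(0,1)$ when $z$ stays bounded.

Let $V$ be the space of $g\in L^2(\T\times\Sph)$ for which $[g]^2=\int[\av{(\partial_xg)^2}+\Q(g,g)]\ud x$ is finite. It embeds compactly in $L^2$, and $[g]=0$ only for constants.

\begin{lemma}\label{l:T}
For $z\in\mathcal X$ and $\rho=\rho[z]$, the second equation in \eqref{e:stat} has a unique solution $g\in V$ with $\int\av{g}\ud x=1$, and $g>0$ almost everywhere. The map
\[
T(z)=\av{e_1g}/\av{g}
\]
is a compact $C^1$ map from $\mathcal X$ into its closed unit ball, with $T(0)=0$. Every non-zero fixed point yields a smooth positive stationary solution $f=\rho g$ with mean $\phi$ and non-constant $\rho$.
\end{lemma}

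\begin{proof}
The equation defines an operator $\mathcal L_z:V\to V'$, which is Fredholm of index zero by G\aa rding's inequality. Its range annihilates constants, so its kernel is non-trivial.

To determine the sign of an element $g$ of the kernel we use a classical test function, cf.\ \cite{DV}. Let $\psi=\epsilon^{-1}-(g_++\epsilon)^{-1}$ and $y=\log(1+g_+/\epsilon)$. As functions of $g$ they satisfy $\psi'=(y')^2$. Hence $\partial_xg\,\partial_x\psi=(\partial_xy)^2$ and $\Q(g,\psi)\ge\Q(y,y)$, the latter by the Cauchy--Schwarz inequality in the discrete cases. Moreover $|g\,\partial_x\psi|\le|\partial_xy|$. Testing with $\psi$ gives $[y]^2\le C[y]$, uniformly in $\epsilon$.

If $g\le0$ on a set of positive measure, then $y$ vanishes on this set, and Poincar\'e's inequality bounds $y$ in $L^2$. Letting $\epsilon\to0$ forces $g_+=0$. The same applies to $-g$, so every non-zero element of the kernel has a strict sign almost everywhere. In particular its integral is non-zero, and the kernel is one-dimensional.

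It follows that $g\mapsto\mathcal L_zg+\int\av{g}\ud x$ is injective, and hence invertible from $V$ to $V'$. The normalised solution is the preimage of the constant $1$, so it depends on $z$ in a $C^1$ way. For $z=0$ it is $g=1$.

By uniqueness, $g(-x,\theta+\pi)=g(x,\theta)$. Thus $G=\av{g}$ is even and $P=\av{e_1g}$ is odd. Both belong to $H^1(\T)$, and $|P|\le G$. The angular average of the flux in \eqref{e:stat} is constant and odd, hence zero:
\begin{equation}\label{e:G}
D_TB_1\,\partial_xG=v_0\alpha\,(P-zG).
\end{equation}
For bounded $z$ this gives $|\partial_xG|\le CG$, so $G$ is bounded above and below by positive constants. Testing the equation with $g$ gives $[g]\le C\|g\|_{L^2}$. Together with $\|g\|_{L^2}\le\epsilon[g]+C_\epsilon\|g\|_{L^1}$, this bounds $g$ in $V$. So $T(z)=P/G$ is bounded in $H^1(\T)$, and $T$ is compact and $C^1$.

If $T(z)=z$, then \eqref{e:G} gives $G=1$, so $z=\av{e_1g}$ and $f=\rho g$ is stationary. If $g\in H^j$, then $z\in H^j$ and $\rho\in H^{j+1}$, and elliptic regularity gives $g\in H^{j+1}$. Hence $f$ is smooth, and it is positive by the strong maximum principle. Finally, $\rho$ is constant only if $z=0$.
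\end{proof}

\subsection{Linearisation}

We compute $q=T'(0)z$. In this subsection all coefficients are evaluated at $\phi$, and $b=D_TB_1$. Let $r$ be the variation of $\rho$. Write the variation of $g$ as $\zeta(x)+h(x,\theta)$ with $\av{h}=0$, so that $q=\av{e_1h}$. Let $\Pi u=u-\av{u}$. We linearise \eqref{e:stat} and split the second equation into its angular mean and the remainder:
\begin{gather*}
D_TB\,\partial_xr=v_0\gamma\phi\,z,\qquad b\,\partial_x\zeta=v_0\alpha(q-z),\\
-b\,\partial_x^2h+Ah+v_0\alpha\,\partial_x\Pi(e_1h)=-v_0\Big(\frac w\phi\partial_xr+\alpha\,\partial_x\zeta\Big)e_1 .
\end{gather*}
On the Fourier mode $e^{ikx}$, the last operator becomes $M(k)=A+bk^2+ikv_0\alpha\,\Pi e_1$, acting on functions of $\theta$ with mean zero. It is invertible because its real part is positive. With $R(k)=\av{e_1M(k)^{-1}e_1}$ we obtain
\begin{equation}\label{e:q}
q=-v_0^2R(k)\Big[\frac{\gamma w}{D_TB}\,z+\frac{\alpha^2}b(q-z)\Big].
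\end{equation}

To understand $R$, decompose the mean-zero functions into their odd and even parts under reversal. The operator $A$ preserves both subspaces. The operator $\Pi e_1$ acts as a bounded map $K$ from the odd to the even subspace, and as $K^*$ in the other direction. Since $e_1$ is odd, eliminating the even part gives
\[
R(k)=\av{e_1M_o(k^2)^{-1}e_1},\qquad M_o(s)=A+bs+v_0^2\alpha^2\,K^*s(A+bs)^{-1}K .
\]
The operator $s(A+bs)^{-1}$ is non-negative and non-decreasing in $s$. So $M_o(s)$ is positive and self-adjoint, with $M_o(s)-M_o(s')\ge b(s-s')$ for $s>s'$. Hence $R$ is positive, continuous and strictly decreasing for $k\ge0$, and it tends to $0$ at infinity. By \eqref{e:gap}, $R(0)=1/(d\lambda)$.

It now follows from \eqref{e:q} that $T'(0)\sin kx=\tau(k)\sin kx$, where
\[
\tau(k)-1=-\frac{1+v_0^2\gamma w\,R(k)/(D_TB)}{1+v_0^2\alpha^2R(k)/b}.
\]
At $k=0$ the numerator equals $\sigma(\phi)/B$, which is negative. It increases strictly to $1$, so there is a unique $k_*>0$ with
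\begin{equation}\label{e:kstar}
D_TB+v_0^2\gamma w\,R(k_*)=0,\qquad\text{and we set }L_*=2\pi/k_* .
\end{equation}
We have $\tau(k)>1$ for $0<k<k_*$, and $\tau(k)<1$ for $k>k_*$.

\subsection{Existence of patterns}

We use the standard properties of the Leray--Schauder degree \cite{Dei}: homotopy invariance, excision, the product formula and the index formula. The latter states that if $1$ is not an eigenvalue of the derivative of a compact map at a fixed point, then the index of that point is $(-1)^\nu$. Here $\nu$ is the total algebraic multiplicity of the eigenvalues in $(1,\infty)$.

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
Given $L>L_*$, let $n$ be the largest integer with $L/n>L_*$, and put $\ell=L/n$. Then $L_*<\ell\le2L_*$, so $k=2\pi/\ell$ satisfies $k<k_*\le2k$. An $\ell$-periodic solution is also $L$-periodic, so it is enough to find a non-zero fixed point of $T$.

Suppose there is none. Write $\mathcal X=\mathcal X_+\oplus\mathcal X_-$, where $\mathcal X_\pm=\{z:z(\cdot+\ell/2)=\pm z\}$, with projections $\pi_\pm$ and $z_\pm=\pi_\pm z$. By uniqueness, $T$ commutes with the shift by $\ell/2$, so it maps $\mathcal X_+$ into itself. Since $\|T\|_\infty\le1$, the homotopy $\mathrm{Id}-sT$ shows that $\mathrm{Id}-T$ has degree $1$ on the ball of radius $2$. This holds both in $\mathcal X$ and in $\mathcal X_+$. By excision, the index of $0$ equals $1$ in both spaces.

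The eigenvalues of $T'(0)$ on $\mathcal X_-$ are $\tau(k),\tau(3k),\tau(5k),\dots$ The first is larger than $1$ and all others are smaller than $1$. So $\mathrm{Id}-T'(0)$ is invertible on $\mathcal X_-$, with degree $-1$. Since $T$ is $C^1$ and $\pi_-T(z_+)=0$, we have
\[
\pi_-T(z)=T'(0)z_-+o(1)\|z_-\|\qquad\text{as }z\to0 .
\]
For $s\in[0,1]$, consider the compact maps
\[
T_s(z)=\pi_+T(z_++sz_-)+s\,\pi_-T(z)+(1-s)\,T'(0)z_- .
\]
In a small ball independent of $s$, any fixed point of $T_s$ has $z_-=0$ by the previous expansion. It then satisfies $z_+=T(z_+)$, so it is zero. Hence $T_1=T$ and $T_0$ have the same index at $0$. But $T_0$ is the product of $T|_{\mathcal X_+}$ and $T'(0)|_{\mathcal X_-}$, so its index is $1\cdot(-1)$. This contradiction proves the claim for models of exclusion type.

If $\gamma(1)>0$, then $\rho[z]$ and $T$ are still defined for small $z$, uniformly for $\ell$ near $L_*$, and Lemma \ref{l:T} and the linearisation remain valid there. After rescaling $x$ by $\ell$, the maps $T$ form a compact homotopy in $\ell$ on a fixed space. The index of $0$ is $1$ for $\ell<L_*$ and $-1$ for $L_*<\ell<2L_*$. Take $\ell_-<L_*<\ell_+$ close to $L_*$. By homotopy invariance, every sufficiently small sphere around $0$ contains a fixed point for some $\ell\in(\ell_-,\ell_+)$. Letting $\ell_\pm\to L_*$ completes the proof.
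\end{proof}

\begin{remark}[Scope of the results]
The threshold $\Pe_c$ is sharp among conditions that are independent of the mass and of the box. For a particular pair $(\phi,L)$, convergence can persist beyond it, as Corollary \ref{c:super} shows. We do not address the stability of the patterns, nor their existence between the spinodal and the binodal. For hard disks, the decay results concern solutions that remain in the range $\rho<1$, whose global existence we do not prove. For the equation of \cite{MEJB}, they concern solutions satisfying \eqref{e:class}. The construction of stationary states requires neither assumption.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Alasio, J.~Guerand and S.~Schulz. Regularity and trend to equilibrium for a non-local advection-diffusion model of active particles. \emph{Kinet. Relat. Models} 18 (2025), 426--462.

\bibitem{AS} L.~Alasio and S.~Schulz. Regularity and uniqueness for a model of active particles with angle-averaged diffusions. \emph{NoDEA} 32 (2025). arXiv:2501.11488.

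\bibitem{ArS} D.~G.~Aronson and J.~Serrin. Local behavior of solutions of quasilinear parabolic equations. \emph{Arch. Ration. Mech. Anal.} 25 (1967), 81--122.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BBESps} M.~Bruna, M.~Burger, A.~Esposito and S.~Schulz. Phase separation in systems of interacting active Brownian particles. \emph{SIAM J. Appl. Math.} 82 (2022), 1635--1660.

\bibitem{BBESwp} M.~Bruna, M.~Burger, A.~Esposito and S.~Schulz. Well-posedness of an integro-differential model for active Brownian particles. \emph{SIAM J. Math. Anal.} 54 (2022). arXiv:2111.13245.

\bibitem{BBPW} M.~Bruna, M.~Burger, J.-F.~Pietschmann and M.-T.~Wolfram. Active crowds. arXiv:2107.06392 (2021).

\bibitem{BS} M.~Burger and S.~Schulz. Well-posedness and stationary states for a crowded active Brownian system with size-exclusion. arXiv:2309.17326 (2023).

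\bibitem{CEG} M.~Coti Zelati, L.~Ertzbischoff and D.~G\'erard-Varet. Stability analysis for active Brownian particle models. arXiv:2512.17649 (2025).

\bibitem{Dei} K.~Deimling. \emph{Nonlinear Functional Analysis}. Springer, 1985.

\bibitem{DSC} P.~Diaconis and L.~Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. \emph{Ann. Appl. Probab.} 6 (1996), 695--750.

\bibitem{DV} J.~Droniou and J.-L.~V\'azquez. Noncoercive convection--diffusion elliptic problems with Neumann boundary conditions. \emph{Calc. Var. Partial Differential Equations} 34 (2009), 413--434.

\bibitem{KV} C.~Kipnis and S.~R.~S.~Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104 (1986), 1--19.

\bibitem{KEBT} M.~Kourbane-Houssene, C.~Erignoux, T.~Bodineau and J.~Tailleur. Exact hydrodynamic description of active lattice gases. \emph{Phys. Rev. Lett.} 120 (2018), 268003.

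\bibitem{LOV} C.~Landim, S.~Olla and S.~R.~S.~Varadhan. Symmetric simple exclusion process: regularity of the self-diffusion coefficient. \emph{Comm. Math. Phys.} 224 (2001), 307--321.

\bibitem{MEJB} J.~Mason, C.~Erignoux, R.~L.~Jack and M.~Bruna. Exact hydrodynamics and onset of phase separation for an active exclusion process. \emph{Proc. R. Soc. A} 479 (2023). arXiv:2307.11673.

\bibitem{RdW} M.~Rakotomalala and O.~de Wit. Existence of spot and lane stationary solutions for an ant active matter PDE model. arXiv:2601.16820 (2026).

\bibitem{SCT} A.~P.~Solon, M.~E.~Cates and J.~Tailleur. Active Brownian particles and run-and-tumble particles: a comparative study. \emph{Eur. Phys. J. Spec. Top.} 224 (2015), 1231--1262.

\bibitem{Speck} T.~Speck, A.~M.~Menzel, J.~Bialk\'e and H.~L\"owen. Dynamical mean-field theory and weakly non-linear analysis for the phase separation of active Brownian particles. \emph{J. Chem. Phys.} 142 (2015), 224109.

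\bibitem{TC} J.~Tailleur and M.~E.~Cates. Statistical mechanics of interacting run-and-tumble bacteria. \emph{Phys. Rev. Lett.} 100 (2008), 218103.

\end{thebibliography}

\end{document}
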